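\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sk}{\operatorname{Sk}}

\newtheorem*{LP}{Laurent Phenomenon}
\newtheorem*{blanktheorem}{Theorem}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
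\newtheorem{question}[theorem]{Question}

\title[Frobenius splitting and generic freeness for cluster algebras]{Failure of Frobenius splitting and of generic freeness for cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a quiver and $\cA$ be its cluster algebra over the integers.
Upper cluster algebras are known to be Frobenius split in every positive characteristic.
We give a quiver with eight vertices whose cluster algebra is Frobenius split in no characteristic and seminormal over no field.
We then construct a single quiver for which $\cA/p\cA$ is non-reduced for every prime $p$.
Thus the formation of a cluster algebra need not commute with reduction modulo $p$, no matter how large $p$ is.
\end{abstract}

\maketitle

\section{Introduction}

The commutative algebra of cluster algebras rests on a theorem of Fomin and Zelevinsky \cite{FZ}:

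\begin{LP}
Let $Q$ be a quiver. The cluster algebra $\cA(Q)$ is contained in the ring of Laurent polynomials over $\ZZ$ in any one of its clusters.
\end{LP}

\noindent
Write $\cL(Q)$ for the Laurent ring of the initial cluster, and $\cU(Q)$ for the upper cluster algebra \cite{BFZ}, which is the intersection of the Laurent rings of all clusters.
For a field $\kk$, the cluster algebra $\cA_\kk(Q)$ is the $\kk$-subalgebra of $\cL(Q)\otimes\kk$ generated by the cluster variables.
Two basic questions arise when $\kk$ has characteristic $p>0$:
\begin{enumerate}[\rm (a)]
\item Is $\cA_\kk(Q)$ Frobenius split?
\item Is the surjection $\cA(Q)\otimes\kk\to\cA_\kk(Q)$ an isomorphism, at least when $p$ is large in terms of $Q$?
\end{enumerate}
We answer both in the negative. The next two subsections take them in turn.

\subsection*{Frobenius splitting}
The work closest to ours is that of Benito, Muller, Rajchgot and Smith.

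\begin{blanktheorem}[\cite{BMRS}]
Every upper cluster algebra over a field $\kk$ of positive characteristic is Frobenius split. If $\kk$ is $F$-finite, then every locally acyclic cluster algebra over $\kk$ is strongly $F$-regular.
\end{blanktheorem}

\noindent
The lower bound algebras, which approximate a cluster algebra from inside, are also well behaved: they are normal and Cohen--Macaulay \cite{MRZ}.
These results leave open the case of a general cluster algebra.
Such a ring can be non-Noetherian \cite{MuLA}, but that is no obstruction to a Frobenius splitting.
The obstruction that we find is a failure of seminormality.

\begin{headthm}[Theorem \ref{thm_split}]\label{thmA}
There is a quiver $Q$ with eight vertices such that, for every field $\kk$, the ring $\cA_\kk(Q)$ is not seminormal. If $\kk$ has positive characteristic, then $\cA_\kk(Q)$ is not Frobenius split, and not even $F$-pure.
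\end{headthm}

The conclusion persists for every choice of invertible frozen variables, including principal coefficients (see Remark \ref{rem_coeff}).

\subsection*{Generic freeness}
Cluster algebras over general ground rings are studied in \cite{BMRS,BFMS,OQY}, and the analogue of question (b) for the specialization of a quantum parameter is studied in \cite{GLS}.
The kernel of $\cA(Q)\otimes\mathbb{F}_p\to\cA_{\mathbb{F}_p}(Q)$ is the $p$-torsion of $\cL(Q)/\cA(Q)$, so (b) is a generic freeness problem for this abelian group.
When $\cA(Q)$ is a finitely generated ring, Grothendieck's lemma gives a positive answer for all but finitely many $p$ (see Proposition \ref{prop_fg}).
Our main result is that in general there may be no good prime at all.

\begin{headthm}[Theorem \ref{thm_torsion}]\label{thmB}
There is a quiver $Q$ with the following properties:
\begin{enumerate}[\rm (i)]
\item The group $\cU(Q)/\cA(Q)$ has an element of order $m$ for every $m\ge1$.
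\item For every field $\kk$ of positive characteristic, the ring $\cA(Q)\otimes\kk$ is not reduced. In particular, it is not isomorphic to $\cA_\kk(Q)$.
\end{enumerate}
\end{headthm}

The torsion comes from the abelian group
\begin{equation}\label{eq_model}
\frac{\ZZ[z_1,z_2]}{(z_1^2-z_2^2)^2\,\ZZ[z_1,z_2]+\ZZ[z_1]+\ZZ[z_2]}.
\end{equation}
The generic freeness lemma of Hochster and Roberts \cite[Lemma 8.1]{HR} allows one to divide by a sum of modules over \emph{nested} subrings.
The subrings $\ZZ[z_1]$ and $\ZZ[z_2]$ are not nested, and \eqref{eq_model} has elements of every finite order.
We reproduce this group, up to a bounded power of $2$, in the skein algebra of a surface, where $z_1$ and $z_2$ become two disjoint closed curves.
Bounds on intersection numbers restrict which products of arcs are available, and these bounds are recorded by non-invertible frozen variables.

Both examples are first built with such frozen variables. The following general result removes them.

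\begin{headthm}[Theorem \ref{thm_unfreeze}]\label{thmC}
The cluster algebra of an ice quiver, with its frozen variables not inverted, is the degree zero part of an $\NN$-graded cluster algebra without frozen variables. The quiver of the latter has three more vertices.
\end{headthm}

Neither of our two examples is finitely generated. For Theorem \ref{thmB} this is unavoidable. For Theorem \ref{thmA} it leads to a question that we do not settle.

\begin{question}
Is every finitely generated cluster algebra over a field of positive characteristic Frobenius split?
\end{question}

\subsection*{Outline}
Section \ref{sect_frozen} treats frozen variables and contains the proof of Theorem \ref{thmC}.
Theorem \ref{thmA} is deduced in Section \ref{sect_split}.
Section \ref{sect_skein} turns membership in certain cluster algebras into a problem about arcs on a surface.
In Section \ref{sect_real} we build the surfaces that we need, and in Section \ref{sect_torsion} we prove Theorem \ref{thmB}.

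\smallskip
\noindent\textbf{Convention.}
Quivers are finite and have no loops or oriented $2$-cycles. A \emph{quiver} has no frozen vertices, while an \emph{ice quiver} may have some. Tensor products are over $\ZZ$.

\section{Gradings and frozen variables}\label{sect_frozen}

This section develops two operations. One removes frozen variables, and the other introduces frozen variables that record prescribed inequalities.

\begin{setup}\label{setup_ice}
Let $Q^\circ$ be an ice quiver with mutable vertices $J$, frozen vertices $W$ and exchange matrix $(b_{ij})_{i\in J\cup W,\,j\in J}$.
We identify each vertex with its initial variable.
Let $\cL(Q^\circ)$ be the Laurent ring over $\ZZ$ in all the initial variables, and let $\mathcal{X}\subset\cL(Q^\circ)$ be the set of all cluster variables, including the frozen ones.
Put $\oA(Q^\circ)=\ZZ[\mathcal{X}]$. For a field $\kk$, let $\oA_\kk(Q^\circ)$ be the $\kk$-subalgebra of $\cL(Q^\circ)\otimes\kk$ generated by $\mathcal{X}$.
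\end{setup}

\begin{remark}\label{rem_basic}
We use two standard facts. Write $x_kx_k'=P_k$ for the exchange relation at a mutable vertex $k$ of the initial seed.
\begin{enumerate}[\rm (i)]
\item If the initial variables are given degrees for which every $P_k$ is homogeneous, then all cluster variables and all exchange relations are homogeneous (see \cite{Gr}).
\item Expand a cluster variable as $f=\sum_j f_jx_k^j$, where the $f_j$ are Laurent polynomials in the other initial variables. Then $P_k^{-j}$ divides $f_j$ for $j<0$. Indeed, $f=\sum_j f_jP_k^j(x_k')^{-j}$ is a Laurent polynomial in the mutated cluster.
\end{enumerate}
\end{remark}

Two cluster variables are \emph{compatible} if some cluster contains both.

\begin{theorem}[{Cao--Li \cite[\S\S6--7]{CL}}]\label{thm_CL}
In any cluster algebra defined by a quiver:
\begin{enumerate}[\rm (i)]
\item If an initial variable $x_k$ occurs with no negative exponent in the Laurent expansion of a cluster variable $f$, then $f$ and $x_k$ are compatible.
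\item A set of pairwise compatible cluster variables is contained in a cluster.
\item The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph.
\end{enumerate}
\end{theorem}

\begin{construction}\label{constr_Q}
Starting from $Q^\circ$, add three vertices $y_1,y_2,y_3$ and four arrows $y_i\to y_{i+1}$ for each $i\in\ZZ/3$.
For each $w\in W$, add arrows $y_1\to w\to y_2$.
Declare every vertex mutable, and call the resulting quiver $Q$.
\end{construction}

The degree estimate in the next proof is of the kind used by Speyer \cite{Sp} for oriented triangles with multiple arrows.

\begin{theorem}\label{thm_unfreeze}
Assume Setup \ref{setup_ice} and let $Q$ be as in Construction \ref{constr_Q}.
Give $y_1,y_2,y_3$ degree one and the other initial variables degree zero.
Then $\cA(Q)$ is $\NN$-graded, and $\cA(Q)_0=\oA(Q^\circ)$.
Likewise, $\cA_\kk(Q)_0=\oA_\kk(Q^\circ)$ for every field $\kk$.
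\end{theorem}

\begin{proof}
The exchange binomials at the vertices of $J$ are those of $Q^\circ$. The others have the form
\[
P_{y_i}=My_{i-1}^4+M'y_{i+1}^4,\qquad P_w=My_1+M'y_2\quad(w\in W),
\]
where $M,M'$ denote monomials of degree zero. So every cluster variable is homogeneous.
Mutations at $J$ create no arrows between $J$ and $\{y_1,y_2,y_3\}$, and therefore every element of $\mathcal{X}$ is a cluster variable of $Q$.
It now suffices to prove that a cluster variable $f$ of $Q$ with $\deg f\le0$ belongs to $\mathcal{X}$.

Write $f=G/(y_1^{d_1}y_2^{d_2}y_3^{d_3})$, where $d_i\in\ZZ$ and $G\in\cL(Q^\circ)[y_1,y_2,y_3]$ is homogeneous and divisible by no $y_i$.
Let $d=d_i$ be the largest of the three exponents, and suppose that $d>0$.
By Remark \ref{rem_basic}(ii), the nonzero polynomial $G|_{y_i=0}$ is a multiple of $P_{y_i}^d$ in the Laurent ring.
The largest and smallest exponents of $y_{i+1}$ in it thus differ by at least $4d$. This gives the contradiction
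\[
4d\le\deg G=\deg f+d_1+d_2+d_3\le 3d.
\]
Hence $f$ is a polynomial in $y_1,y_2,y_3$. Since $\deg f\le0$, it does not involve these variables.

A nonzero multiple of $P_w$ involves $y_1$. So Remark \ref{rem_basic}(ii) shows that no $w\in W$ occurs in $f$ with a negative exponent.
By parts (i) and (ii) of Theorem \ref{thm_CL}, some cluster contains $f$ and all of $W\cup\{y_1,y_2,y_3\}$.
By part (iii), this cluster is reached from the initial one by mutations at $J$. Therefore $f\in\mathcal{X}$.
\end{proof}

\begin{definition}
Extend a function $d\colon\mathcal{X}\to\ZZ$ additively to formal monomials in $\mathcal{X}$.
We call $d$ \emph{tropical} if $d(x)+d(x')=\max\{d(M),d(M')\}$ for every exchange relation $xx'=M+M'$.
\end{definition}

Tropical functions can be converted into frozen variables, as laminations are in \cite{FT}. Combined with Theorem \ref{thm_unfreeze}, this has the following consequence.

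\begin{corollary}\label{cor_rees}
Assume Setup \ref{setup_ice} and let $d_1,\ldots,d_s$ be tropical functions.
Then there are a quiver $Q$ and an inclusion of rings $\cL(Q^\circ)[t_1^{\pm1},\ldots,t_s^{\pm1}]\subset\cL(Q)$ with the following property.
For $f\in\cL(Q^\circ)$ and $n\in\ZZ^s$, we have $t^nf\in\cA(Q)$ if and only if $f$ is an integer combination of monomials $M$ in $\mathcal{X}$ with $d_l(M)\le n_l$ for all $l$.
\end{corollary}

\begin{proof}
Write $d=(d_1,\ldots,d_s)$.
Add frozen vertices $t_1,\ldots,t_s$ to $Q^\circ$, where the row of $t_l$ has entries $-\sum_i d_l(x_i)b_{ij}$ for $j\in J$.
As initial variables of the new ice quiver $Q^\bullet$, take the $t_l$ and the elements $t^{d(x_i)}x_i$ of $\cL(Q^\circ)[t^{\pm1}]$.
The initial exchange binomials are homogeneous in each $t_l$, and hence so are all cluster variables.
Setting $t=1$ recovers the seeds of $Q^\circ$. So the variable of $Q^\bullet$ in the position of $x\in\mathcal{X}$ has the form $t^ex$.

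We check that $e=d(x)$ by induction on the number of mutations.
If this holds in one seed, then an exchange relation from that seed reads
\[
\big(t^{d(x)}x\big)\big(t^{e}x'\big)=t^{a+d(M)}M+t^{a'+d(M')}M',\qquad \min\{a_l,a_l'\}=0 .
\]
Homogeneity gives $d_l(x)+e_l=a_l+d_l(M)=a_l'+d_l(M')=\max\{d_l(M),d_l(M')\}$, so $e=d(x')$.

Thus $\oA(Q^\bullet)$ is generated by the $t_l$ and the elements $t^{d(x)}x$ with $x\in\mathcal{X}$.
Its part of multidegree $n$ in $t$ is spanned by the elements $t^nM$ with $d(M)\le n$.
Now apply Theorem \ref{thm_unfreeze} to $Q^\bullet$.
\end{proof}

\section{A cluster algebra that is not Frobenius split}\label{sect_split}

Recall that a domain $R$ is \emph{seminormal} if it contains every element $f$ of its fraction field with $f^2,f^3\in R$.
Our example comes from two Kronecker quivers that share a frozen vertex.

\begin{setup}\label{setup_kron}
Let $Q^\circ$ have mutable vertices $x_1,x_2,u_1,u_2$, one frozen vertex $w$, and arrows
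\[
x_1\rightrightarrows x_2\to w\to x_1,\qquad u_1\rightrightarrows u_2\to w\to u_1 .
\]
Let $Q$ be the quiver with eight vertices obtained from $Q^\circ$ by Construction \ref{constr_Q}.
\end{setup}

\begin{theorem}\label{thm_split}
Assume Setup \ref{setup_kron}, and put
\[
f=w\,\xi\,\eta,\qquad \xi=\frac{x_1^2+x_2^2+w}{x_1x_2},\qquad \eta=\frac{u_1^2+u_2^2+w}{u_1u_2}.
\]
Then $f^n\in\cA(Q)$ for all $n\ge2$, but $f\notin\cA_\kk(Q)$ for every field $\kk$.
Consequently, $\cA_\kk(Q)$ is not seminormal, and in positive characteristic it is neither $F$-pure nor Frobenius split.
\end{theorem}

\begin{proof}
A mutation of $Q^\circ$ gives an isomorphic ice quiver. So its mutable cluster variables are the elements $x_n,u_n$ $(n\in\ZZ)$ defined by
\[
x_{n-1}x_{n+1}=x_n^2+w,\qquad u_{n-1}u_{n+1}=u_n^2+w .
\]
Subtracting two consecutive relations shows that $(x_{n-1}+x_{n+1})/x_n$ does not depend on $n$. This is the familiar identity $\xi x_n=x_{n-1}+x_{n+1}$ (cf.~\cite{SZ}).
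It shows that the $\ZZ$-span of the products $x_mx_n$ is a $\ZZ[\xi]$-module.
This span contains $w=x_0x_2-x_1^2$, so $w\,\ZZ[\xi]\subset\oA(Q^\circ)$. In the same way, $w\,\ZZ[\eta]\subset\oA(Q^\circ)$. For $n\ge2$ we get
\[
f^n=(w\xi^n)(w\eta^n)\,w^{n-2}\in\oA(Q^\circ)\subset\cA(Q).
\]

Suppose that $f\in\cA_\kk(Q)$. Then $f\in\oA_\kk(Q^\circ)$ by Theorem \ref{thm_unfreeze}.
Grade $\cL(Q^\circ)$ by giving $w$ degree two and the other initial variables degree one.
All $x_n$ and $u_n$ have degree one, and $f$ has degree two.
Hence $f$ is a linear combination of products $x_mx_n$, $u_mu_n$ and $x_mu_n$.
The monomial $wx_1u_1/(x_2u_2)$ has coefficient $1$ in $f$.
It does not occur in a product of the first two kinds, because it involves both $x_1$ and $u_1$.
It does not occur in $x_mu_n$ either, because every monomial of $x_m$ has odd total degree in $x_1,x_2$. This is a contradiction.

Finally, let $R=\cA_\kk(Q)$ have characteristic $p$, and put $a=f^3$ and $b=f^2$.
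Then $a^p=f^pb^p\in b^pR$, while $a\notin bR$.
So the Frobenius endomorphism of $R$ is not pure, and in particular it does not split.
\end{proof}

\begin{remark}\label{rem_coeff}
The theorem remains true after adding any invertible frozen variables to $Q$.
Grade each of the two Laurent rings by its exponent lattice modulo the columns of the exchange matrix at $x_1,x_2,u_1,u_2$.
The element $f$ is homogeneous, and so are the cluster variables obtained by mutating at these four vertices.
The four columns are linearly independent already for $Q$. So setting the new variables equal to $1$ maps each homogeneous component bijectively onto a homogeneous component of $\cL(Q)$.
Thus a homogeneous element of $\cL(Q)$ has a homogeneous lift, which is unique up to a Laurent monomial in the new variables.
Let $\tilde f$ be such a lift of $f$.
Lifting a homogeneous expression of $f^n$ in the $x_m,u_m,w$ term by term shows that $\tilde f^n$ is in the new cluster algebra for $n\ge2$.
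Specializing shows that $\tilde f$ is not, over any field.
\end{remark}

\section{Skein algebras of decomposed surfaces}\label{sect_skein}

We now apply Corollary \ref{cor_rees} to surfaces. The outcome is Proposition \ref{prop_member}, which is all that the later sections need to know about cluster algebras.

\begin{setup}\label{setup_surface}
Let $\Sigma$ be a compact oriented surface, possibly disconnected, with finitely many marked points on its boundary.
We assume that there is a marked point on each boundary circle, and that there are at least three on each component of $\Sigma$.
A \emph{diagram} is a finite collection of immersed loops and arcs in general position, with the arcs ending at marked points.
The \emph{skein algebra} $\Sk(\Sigma)$ is spanned over $\ZZ$ by isotopy classes of diagrams, subject to three relations: a crossing is the sum of its two smoothings, a trivial loop is $-2$, and a trivial arc is $0$.
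It is a commutative ring under superposition, graded by the number of endpoints at each marked point.
The class of a diagram is invariant under regular homotopy.
\end{setup}

A diagram is \emph{simple} if it has no crossings and no contractible components. We need the commutative case of Muller's results; see also \cite{FST,MSW}.

\begin{theorem}[{\cite[\S\S4, 6, 7, 11]{MuSk}}]\label{thm_muller}
The homotopy classes of simple diagrams form a $\ZZ$-basis of $\Sk(\Sigma)$.
Let $Q^\circ$ be the ice quiver of a triangulation of $\Sigma$, with the boundary arcs frozen.
Then $\Sk(\Sigma)$ embeds as a subring of $\cL(Q^\circ)$.
The cluster variables are exactly the simple arcs, and the exchange relations are the Ptolemy relations of quadrilaterals.
\end{theorem}

A \emph{transversal} is a finite union $\lambda$ of disjoint properly embedded intervals whose endpoints are not marked.
For a simple arc $\gamma$, let $i(\gamma,\lambda)$ be the least number of intersections with $\lambda$ in the homotopy class of $\gamma$.
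It is attained by an embedded arc that forms no bigon with $\lambda$, and it is additive over the components of $\lambda$.
We extend it additively to collections of arcs.
The next fact is well known (see \cite{FG}).

\begin{lemma}\label{lem_trop}
For every transversal $\lambda$, the function $i(-,\lambda)$ is tropical.
\end{lemma}

\begin{proof}
Lift a quadrilateral to the universal cover, and number its vertices $1,2,3,4$ cyclically.
The intersection number $i_{ab}$ of a side or diagonal $ab$ counts the lifted components of $\lambda$ that separate $a$ from $b$.
A lift that separates one vertex from the other three contributes $1$ to each of the sums
\[
i_{13}+i_{24},\qquad i_{12}+i_{34},\qquad i_{23}+i_{41}.
\]
A lift that separates $\{1,2\}$ from $\{3,4\}$ contributes $2,0,2$, and one that separates $\{2,3\}$ from $\{4,1\}$ contributes $2,2,0$.
The lifts are disjoint, so these last two kinds do not both occur.
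Hence the first sum is the maximum of the other two.
\end{proof}

\begin{setup}\label{setup_pieces}
Fix a transversal whose components, called \emph{cuts}, divide $\Sigma$ into \emph{pieces}, so that each cut lies between two different pieces.
The midpoints of the cuts adjacent to a piece are its \emph{ends}.
Some pieces are designated as \emph{tips}. A tip is a disc with one end and one chosen marked point.
The marked points that are not chosen play no further role.

A \emph{tangle} in a piece $P$ is a diagram whose arcs pair up the ends of $P$; in a tip, the arc joins the end to the chosen marked point.
Let $S(P)$ be the group spanned by tangles modulo the skein relations. It is free on the tangles with no crossings and no contractible loops \cite{Pr}. For a tip, $S(P)=\ZZ$.
Gluing tangles defines a map
\[
\iota\colon\textstyle\bigotimes_P S(P)\longrightarrow\Sk(\Sigma).
\]
A \emph{configuration} is a collection $\gamma$ of embedded arcs that pair up the tips and that, taken together, cross each cut exactly once. Different arcs of $\gamma$ may cross each other.
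We write $\gamma_P$ for the tangle that $\gamma$ induces in $P$.
\end{setup}

\begin{remark}\label{rem_normal_form}
The fundamental groupoid of $\Sigma$, based at the ends and the chosen marked points, is the free product of the groupoids of the pieces.
A curve that crosses each cut at most once is a reduced word in this free product, and a cyclically reduced one if the curve is closed.
Its homotopy class therefore determines the homotopy classes of its segments. This has two consequences.
\begin{enumerate}[\rm (i)]
\item The map $\iota$ sends distinct basis elements to distinct simple diagrams.
\item Let $\gamma$ be a configuration and $\lambda$ a transversal disjoint from the cuts. Then $i(\gamma,\lambda)$ is the sum of the least intersection numbers of the segments of $\gamma$ with $\lambda$, each computed inside its own piece. To see this, put the arcs of $\gamma$ in minimal position with respect to the union of $\lambda$ and the cuts.
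\end{enumerate}
\end{remark}

\begin{proposition}\label{prop_member}
Assume Setups \ref{setup_surface} and \ref{setup_pieces}.
Fix finitely many transversals $\lambda_l$ disjoint from the cuts, and integers $n_l$.
Call a configuration $\gamma$ \emph{admissible} if $i(\gamma,\lambda_l)\le n_l$ for all $l$.
Then there are a quiver $Q$, an inclusion of rings $\Sk(\Sigma)\subset\cL(Q)$ and a Laurent monomial $\tau\in\cL(Q)$ with the following property.
For $v\in\bigotimes_PS(P)$, we have $\tau\,\iota(v)\in\cA(Q)$ if and only if $v$ is an integer combination of the elements $\bigotimes_P\gamma_P$ with $\gamma$ admissible.
\end{proposition}

\begin{proof}
Apply Corollary \ref{cor_rees} to the functions $i(-,\lambda_l)$, with bounds $n_l$, and to the functions $i(-,\kappa)$ for all cuts $\kappa$, with bound $1$.
Let $\tau=t^n$ be the corresponding monomial.
An admissible configuration is a product of simple arcs that satisfies all these bounds. This proves the ``if'' part.

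Conversely, suppose that $\tau\,\iota(v)\in\cA(Q)$.
Then $\iota(v)$ is an integer combination of products $\gamma$ of simple arcs that satisfy the bounds.
Because of the grading by endpoints, we may keep only those products whose arcs pair up the tips.

By Remark \ref{rem_normal_form}(i), there is a left inverse $\Pi$ of $\iota$ that kills every simple diagram outside the image of $\iota$.
Put the arcs of a product $\gamma$ in minimal position with respect to the cuts.
If $\gamma$ misses a cut $\kappa$, then so does every simple diagram in its expansion.
The diagrams in the image of $\iota$ have odd intersection number with $\kappa$, so $\Pi(\gamma)=0$.
If $\gamma$ misses no cut, then it is an admissible configuration and $\Pi(\gamma)=\bigotimes_P\gamma_P$.
Applying $\Pi$ to our expression for $\iota(v)$ finishes the proof.
\end{proof}

\section{Realizing sums of modules over different subrings}\label{sect_real}

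The purpose of this section is Theorem \ref{thm_real}, which places a large class of abelian groups inside cluster algebras. These groups are built from the skein module of an annulus.

\begin{setup}\label{setup_annulus}
Take an annulus with four ends on its outer circle, labeled cyclically by $\ZZ/4$.
The part of that circle between $j$ and $j+1$ is \emph{gap $j$}.
Two given ends are joined by exactly two embedded arcs up to isotopy, one on each side of the hole.
Let $a_j$ be the arc from $j$ to $j+1$ that runs along gap $j$, and let $b_j$ be the one that runs along the other three gaps.
Let $F$ be the skein module of tangles in this annulus, and let $z$ be the core circle.
Then $F$ is a free $\ZZ[z]$-module of rank six, with basis
\[
m_j=a_ja_{j+2}\quad(\text{so } m_j=m_{j+2}),\qquad h_j=b_ja_{j+2}\qquad(j\in\ZZ/4).
\]
The tensor power $F^{\otimes r}$ is a free module over $\ZZ[z_1,\ldots,z_r]$.
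\end{setup}

Consider the tangles made of two embedded arcs.
Those in which neither arc runs along gap $j$ lie in a disc. There is one for each of the three matchings of the ends, and their classes are $h_j$, $m_{j+1}$ and $h_j+m_{j+1}$.
Those which match $j$ with $j+1$ are $m_j$, $h_j$, $h_{j+2}$ and $b_jb_{j+2}$.
The arcs $b_j$ and $b_{j+2}$ cross twice and enclose the hole between them. Their four smoothings give
\[
b_jb_{j+2}=m_j+h_{j+1}+h_{j+3}+z\,m_{j+1}.
\]

\begin{definition}
The \emph{basic subsets} of $F$ are, for $j\in\ZZ/4$, the sets
\[
\{h_j\},\quad\{m_{j+1}\},\quad\{h_j+m_{j+1}\},\quad
Y_j=\{m_j,\ h_j,\ h_{j+2},\ m_j+h_{j+1}+h_{j+3}+z\,m_{j+1}\}.
\]
Thus a basic subset consists of the classes of all pairs of embedded arcs that have a \emph{prescribed matching} and, in the case of a singleton, avoid a \emph{forbidden gap}. We fix one such description for each basic subset.

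A \emph{block} is a subgroup of $F^{\otimes r}$ of the form $\Lambda_1X_1\otimes\cdots\otimes\Lambda_rX_r$. Here each $X_i$ is basic, each $\Lambda_i$ is either $\ZZ$ or $\ZZ[z]$, and $\Lambda_iX_i$ denotes the $\Lambda_i$-span of $X_i$.
\end{definition}

\begin{theorem}\label{thm_real}
Let $V=V_1+\cdots+V_N\subset F^{\otimes r}$ be a sum of $N\ge1$ blocks.
Then there are a quiver $Q$, a $\ZZ[z_1,\ldots,z_r]$-algebra structure on $\cL(Q)$, and a $\ZZ[z_1,\ldots,z_r]$-linear map $\Phi\colon F^{\otimes r}\to\cL(Q)$ such that:
\begin{enumerate}[\rm (i)]
\item If $f\in V$, then $\Phi(f)\in\cA(Q)$.
\item If $\Phi(f)\in\cA(Q)$, then $4^rf\in V$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.
We describe a decomposed surface by a graph whose vertices are the pieces and whose edges are the cuts.
The pieces are oriented, and they are glued compatibly with their orientations. The graph need not be planar.

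\subsection{Junctions, wheels and clasps}
A \emph{junction} is a disc with four ends.
Its three matchings are called \emph{positions}. Two of them, denoted $0$ and $1$, are crossingless, and the third is $\times=0+1$.
By choosing the cyclic order of the ends, we can assign these three names to the three matchings as we please.
In a configuration there are no closed curves, and the two strands of a junction in position $\times$ belong to different arcs.

To attach a \emph{wheel} to oriented edges $e_0,\ldots,e_k$, where $k\ge1$, subdivide each $e_s$ by a junction $v_s$, and add an oriented cycle of new edges $v_0\to v_1\to\cdots\to v_k\to v_0$.
The positions at $v_s$ are named as follows:
\begin{itemize}
\item[$0$:] one strand follows $e_s$, and the other follows the cycle;
\item[$\times$:] the incoming half of $e_s$ is joined to the outgoing edge of the cycle, and the incoming edge of the cycle to the outgoing half of $e_s$;
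\item[$1$:] the two incoming edges are joined, and so are the two outgoing edges.
\end{itemize}
Following the strands gives (W1) and (W2) below, and (W3) is the skein relation.
\begin{enumerate}[\rm (W1)]
\item If all junctions of the wheel are in position $0$, then there is a closed curve. If one is in position $\times$ and the rest are in position $0$, then a strand crosses itself.
\item Let $s\ge1$, and let all junctions other than $v_0,v_s$ be in position $0$. If $(v_0,v_s)$ is in position $(\times,\times)$ or $(1,1)$, then the strand entering along $e_0$ leaves along $e_s$, and conversely. If it is in position $(0,1)$ or $(1,0)$, then each strand leaves along the edge by which it entered. In these four cases the wheel contains no closed curve.
\item At any two junctions, $0\otimes0=\times\otimes\times-1\otimes1-0\otimes1-1\otimes0$.
\end{enumerate}

To attach a \emph{clasp} to two tips, let the two edges leading to these tips both pass through the same two new junctions, in the same order.
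At each of the new junctions, $\times$ is the position that follows the original edges, and $0$ is the position that joins the two edges running between the new junctions.
Position $(0,0)$ produces a closed curve, and positions $(0,\times)$ and $(\times,0)$ produce a strand that crosses itself. Hence:
\begin{enumerate}
\item[(C)] If a configuration has every clasp junction in position $0$ or $\times$, then all of them are in position $\times$, and any two clasped tips lie on different arcs.
\end{enumerate}

\subsection{The surface and the inequalities}

\begin{construction}\label{constr_surface}
The surface $\Sigma$ is assembled in four steps.
\begin{enumerate}[\rm (1)]
\item Take annuli $P_1,\ldots,P_r$. Each has four \emph{main} ends as in Setup \ref{setup_annulus}, and four \emph{auxiliary} ends: two in gap $4$, and two on the inner circle.
\item Give each of these $2r$ quadruples of ends its own \emph{selector}, as follows. Name the four ends $p_0,p_1,p_2,p_3$. For an auxiliary quadruple, let $p_0,p_1$ be the two on the outer circle. Add six tips $T_0,T_1,T_2,T_3,T,T'$, an edge from $p_0$ to $T_0$, and oriented edges
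\[
e_0\colon T'\to T,\qquad e_s\colon p_s\to T_s\quad(s=1,2,3).
\]
Attach a wheel to $e_0,\ldots,e_3$, with junctions $v_0,\ldots,v_3$.
\item Take $N+1$ further oriented edges, each joining two new tips, and attach a wheel to them. This is the \emph{control wheel}, with junctions $c_0,\ldots,c_N$.
\item In each selector, clasp $T$ with each of $T_1,T_2,T_3$. For each annulus, clasp each tip of its main selector with each tip of its auxiliary selector.
\end{enumerate}
Finally, add marked points so that Setup \ref{setup_surface} holds.
\end{construction}

In each annulus, let $E$ be the tangle on the auxiliary ends that consists of a short arc joining the outer two and a short arc joining the inner two.
A \emph{through tangle} is a tangle on the auxiliary ends made of two embedded arcs that both go from the outer circle to the inner one.
We use three kinds of transversals, each contained in a single piece.
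\begin{itemize}
\item In a junction $v$, let $\delta_v$ separate the two strands of position $0$. It meets the positions $0,1,\times$ in $0,2,2$ points, respectively.
\item In an annulus, let $\varepsilon$ consist of two intervals that cut off small discs around the two arcs of $E$. A tangle of embedded arcs avoids $\varepsilon$ exactly when it joins the auxiliary ends as $E$ does.
\item In an annulus, let $\sigma_j$ start in gap $j$ just after the main end $j$, run once around parallel to the outer circle, and stop next to its starting point. It cuts off a disc containing all six outer ends. An embedded arc between main ends meets $\sigma_j$ twice if it runs along gap $j$, and otherwise not at all. The tangle $E$ avoids $\sigma_j$, and a through tangle meets it twice.
\end{itemize}
All these counts refer to minimal position. By Remark \ref{rem_normal_form}(ii), every configuration has intersection number at most $8$ with each of these transversals.

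To each block $V_\nu=\bigotimes_i\Lambda_iX_i$ we attach a list $\mathcal{C}_\nu$ of inequalities on a configuration $\gamma$. For each annulus $P_i$ it contains the following:
\begin{enumerate}[\rm (a)]
\item In the main selector, $i(\gamma,\delta_{v_s})\le0$ for the two indices $s\ge1$ such that the prescribed matching of $X_i$ does not join $p_0$ to $p_s$.
\item If $\Lambda_i=\ZZ$, then $i(\gamma,\varepsilon)\le0$. If $\Lambda_i=\ZZ[z]$, then $i(\gamma,\delta_{v_1})\le0$ in the auxiliary selector.
\item If $X_i$ has a forbidden gap $j$, then $i(\gamma,\sigma_j)\le0$ when $\Lambda_i=\ZZ$, and $i(\gamma,\sigma_j)\le2$ when $\Lambda_i=\ZZ[z]$.
\end{enumerate}
Declare a configuration \emph{admissible} if it satisfies the following two conditions:
\begin{enumerate}
\item[(A1)] In each wheel, at most one junction of positive index is not in position $0$.
\item[(A2)] If $1\le\nu\le N$ and $c_\nu$ is not in position $0$, then all the inequalities in $\mathcal{C}_\nu$ hold.
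\end{enumerate}
These conditions have the form required by Proposition \ref{prop_member}.
For a wheel with junctions $v_0,\ldots,v_k$, condition (A1) says that $i(\gamma,\delta_{v_1}\cup\cdots\cup\delta_{v_k})\le2$.
Condition (A2) says that, for each inequality $i(\gamma,\lambda)\le b$ in $\mathcal{C}_\nu$,
\[
i(\gamma,\lambda)+4\,i(\gamma,\delta_{c_\nu})\le b+8 .
\]
The left side is the intersection number with the union of $\lambda$ and four parallel copies of $\delta_{c_\nu}$.

\subsection{Proof of the realization theorem}

\begin{proof}[Proof of Theorem \ref{thm_real}]
Let $Q$ and $\tau$ be given by Proposition \ref{prop_member}, and let $z_i$ act on $\cL(Q)$ as multiplication by the core circle of $P_i$.
Define $\Psi\colon F^{\otimes r}\to\bigotimes_PS(P)$ as follows.
The image of $f_1\otimes\cdots\otimes f_r$ has the superposition $f_iE$ in $P_i$, position $0$ at every wheel junction, and position $\times$ at every clasp junction.
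The map $\Phi=\tau\cdot(\iota\circ\Psi)$ is $\ZZ[z_1,\ldots,z_r]$-linear.
Moreover, $\Phi(f)\in\cA(Q)$ if and only if $\Psi(f)$ is an integer combination of admissible configurations.

\smallskip
(i) We first note that $\ZZ[z]E$ lies in the span of the through tangles.
Inside a band across the annulus that contains $E$, the skein relation writes $E$ as a crossing through tangle minus a parallel one.
Also, the product of $z$ with an embedded arc from the outer to the inner circle is a sum of two such arcs.

Now let $f\in V_\nu$. By the above, $\Psi(f)$ is an integer combination of terms that have $0$ at the wheel junctions, $\times$ at the clasp junctions, and a tangle $D_iH_i$ in each $P_i$.
Here $D_i$ is a pair of embedded arcs as in the description of $X_i$. The tangle $H_i$ is $E$ if $\Lambda_i=\ZZ$, and is a through tangle otherwise.

Fix such a term. In each selector, let $s$ be the index for which $D_i$ or $H_i$ joins $p_0$ to $p_s$, and apply (W3) at $(v_0,v_s)$. In the control wheel, apply (W3) at $(c_0,c_\nu)$.
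We claim that every resulting diagram is an admissible configuration.

Write $\{s,s',s''\}=\{1,2,3\}$. By (W2) there are no closed curves, and the tips of a selector are paired in one of the two ways
\[
\{T_0,T\},\ \{T',T_s\},\ \{T_{s'},T_{s''}\}
\qquad\text{or}\qquad
\{T_0,T_s\},\ \{T',T\},\ \{T_{s'},T_{s''}\}.
\]
So clasped tips lie on different arcs, and no arc crosses itself at a clasp.
A wheel has crossings only in the case $(\times,\times)$, and these are between the two different arcs that it exchanges.
Each arc contains at most one segment in an annulus, and that segment is embedded.
Thus all arcs are embedded, and the diagram is a configuration.
It satisfies (A1) and $\mathcal{C}_\nu$ by construction. Since $c_\mu$ is in position $0$ for $\mu\notin\{0,\nu\}$, it also satisfies (A2).

\smallskip
(ii) Define $\theta\colon\bigotimes_PS(P)\to F^{\otimes r}$ as the tensor product of the following maps.
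At a tip, take the identity of $\ZZ$.
At a junction, take the coefficient of position $0$.
At an annulus, take the map $S(P_i)\to F$ that closes up the auxiliary ends by a mirror image of $E$, placed in collars added along the two boundary circles.
This closure turns $E$ into two trivial loops, so $\theta(\Psi(f))=4^rf$.
It therefore suffices to show that $\theta(\gamma)\in V$ for every admissible configuration $\gamma$.

We may assume that $\theta(\gamma)\ne0$, so that every junction is in position $0$ or $\times$.
By (C), the clasps do not alter the course of the strands, and clasped tips lie on different arcs.
By (W1) and (A1), each wheel has exactly two junctions in position $\times$, one of which has index $0$.
Let the other one in the control wheel be $c_\nu$. Then $\gamma$ satisfies $\mathcal{C}_\nu$. Write $V_\nu=\bigotimes_i\Lambda_iX_i$.

Consider a selector whose junctions in position $\times$ are $v_0$ and $v_s$.
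By (W2), the strands leaving the annulus at $p_0,p_s,p_{s'},p_{s''}$ lead to the tips $T_0,T,T_{s'},T_{s''}$, respectively.
The clasps between the two selectors of $P_i$ show that $\gamma_{P_i}$ joins no main end to an auxiliary end.
So $\gamma_{P_i}=D_iH_i$, where $D_i$ and $H_i$ are pairs of embedded arcs on the main and the auxiliary ends.
Since $T$ is clasped with $T_{s'}$ and $T_{s''}$, the end $p_s$ is joined to $p_0$ inside the annulus.

We can now read off the inequalities in $\mathcal{C}_\nu$.
By (a), the tangle $D_i$ has the prescribed matching of $X_i$.
By (b), we have $H_i=E$ if $\Lambda_i=\ZZ$, and $H_i$ is a through tangle if $\Lambda_i=\ZZ[z]$.
In both cases $H_i$ uses up the whole bound in (c), so $D_i$ avoids the forbidden gap, if there is one.
Hence the class of $D_i$ lies in $X_i$.

The closure of $H_i$ is a diagram without endpoints.
A regular homotopy moves it close to the inner circle, away from $D_i$, where it evaluates to a polynomial in $z$. This polynomial is $4$ if $H_i=E$.
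So the factor of $\theta(\gamma)$ at $P_i$ lies in $\Lambda_iX_i$, and $\theta(\gamma)\in V_\nu$.
\end{proof}

\section{Applications to reduction modulo \texorpdfstring{$p$}{p}}\label{sect_torsion}

Here we answer question (b). We first record what generic freeness gives in the finitely generated case, and then prove Theorem \ref{thmB}.

\subsection{Finitely generated cluster algebras}
We use the effective form of generic freeness due to Vasconcelos \cite{Va} (see also \cite[Theorem 2.5(i)]{CS}).
It says that if $I$ is an ideal in a polynomial ring $B$ over $\ZZ$, and $a\neq0$ is a common multiple of the leading coefficients of a Gr\"obner basis of $I$, then $(B/I)[1/a]$ is free over $\ZZ[1/a]$.

\begin{proposition}\label{prop_fg}
Suppose that $\cA=\cA(Q)$ is a finitely generated ring, and let $x$ be the product of the initial variables.
Write $\cA/x\cA=B/I$ and choose $a$ as above.
Then $\cA\otimes\kk\to\cA_\kk(Q)$ is an isomorphism for every field $\kk$ of positive characteristic $p\nmid a$.
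\end{proposition}

\begin{proof}
Since $\cL(Q)=\cA[1/x]$, the group $\cL(Q)/\cA$ is the union of the subgroups $x^{-j}\cA/\cA$.
The successive quotients of this chain are isomorphic to $\cA/x\cA$, which has no $p$-torsion.
So $\cL(Q)/\cA$ has no $p$-torsion, and $\cA/p\cA\to\cL(Q)/p\cL(Q)$ is injective. Now extend scalars to $\kk$.
\end{proof}

\subsection{A cluster algebra with no good prime}
Keep Setup \ref{setup_annulus}, and put $R=\ZZ[z_1,z_2]$ and $\rho=z_2^2-z_1^2$.

\begin{lemma}\label{lem_present}
For some $r\ge2$ there are a tensor product $g\in F^{\otimes r}$ of basis elements and a finite sum of blocks $V'\subset F^{\otimes r}$ such that
\[
\{\psi\in R\mid\psi g\in V'\}=\rho^2R .
\]
\end{lemma}

\begin{proof}
The free $R$-module $(F\otimes F)^{\oplus K}$ has generators $[\beta,k]$, where the \emph{type} $\beta$ is one of the $36$ basis elements of $F\otimes F$ and the \emph{index} $k$ lies in $\{1,\ldots,K\}$.
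We extend the notation linearly in $\beta$.
Consider the quotients of this module by relations of the following two kinds:
\begin{enumerate}
\item[(R1)] $\sum_{k\in I}[\beta,k]=0$, for a type $\beta$ and a nonempty set $I$ of indices;
\item[(R2)] $[x\otimes b,k]=0$ for all $x\in X$, or $[b\otimes x,k]=0$ for all $x\in X$, for a basic subset $X$, a basis element $b$ of $F$ and an index $k$.
\end{enumerate}
In particular, (R1) allows us to kill any single generator.

\smallskip
\emph{Step 1: such quotients are cut out by blocks.}
Let $r=K+2$.
For $I\subset\{1,\ldots,K\}$, let $w_I\in F^{\otimes K}$ have the factor $h_4$ in the places of $I$ and $m_1$ elsewhere.
Let $w_I^+$ have the factor $h_4+m_1$ in the places of $I$ and $m_1$ elsewhere, so that $w^+_I=\sum_{I'\subset I}w_{I'}$.
Let $V'$ be the sum of the following blocks:
\begin{itemize}
\item $R\beta\otimes w_I$, for all types $\beta$ and all $I$ with $|I|\ne1$;
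\item $R\beta\otimes w_I^+$, for each imposed relation (R1);
\item $R(X\otimes b)\otimes w_{\{k\}}$ or $R(b\otimes X)\otimes w_{\{k\}}$, for each imposed relation (R2).
\end{itemize}
Then $V'$ is an $R$-submodule of the free $R$-module $G=\bigoplus_{\beta,I}R\beta\otimes w_I\subset F^{\otimes r}$.
Modulo the blocks of the first kind, $\beta\otimes w_I^+$ equals $\sum_{k\in I}\beta\otimes w_{\{k\}}$.
Hence $[\beta,k]\mapsto\beta\otimes w_{\{k\}}$ identifies the given quotient with $G/V'$.

\smallskip
\emph{Step 2: $R/\rho^2R$ is such a quotient.}
Start with $K=1$, and kill all generators except $g=[m_1\otimes m_1,1]$. The quotient is the free module $Rg$.
The following two moves add new indices and relations. Each new generator is either killed or expressed through earlier ones by exactly one relation, so the quotient does not change.

\emph{Negation.} Given a generator $[\beta,k]$, add an index $k'$ and kill all its generators except $[\beta,k']$. Impose $[\beta,k]+[\beta,k']=0$.

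\emph{Multiplication.} Given a generator $y=[m_j\otimes b,k]$, add indices $k',k''$.
Kill all generators of index $k'$ except those of types $m_j\otimes b$ and $h_j\otimes b$.
Kill all generators of index $k''$ except those of types $h_j\otimes b$ and $m_{j+1}\otimes b$. Impose
\begin{align*}
y+[m_j\otimes b,k']&=0, & z_1[m_j\otimes b,k']+[h_j\otimes b,k']&=0,\\
[h_j\otimes b,k']+[h_j\otimes b,k'']&=0, & [h_j\otimes b,k'']+[m_{j+1}\otimes b,k'']&=0 .
\end{align*}
The relations on the left are of kind (R1).
Modulo the killed generators, those on the right are exactly (R2) for $X=Y_{j-1}$ and for $X=\{h_j+m_{j+1}\}$.
Together they give $[m_{j+1}\otimes b,k'']=z_1y$.
Since $m_{j+2}=m_j$, two such moves produce a generator of the same type as $y$ that equals $z_1^2y$.
The same moves in the second factor produce $z_2^2y$.

Using these moves, we obtain four generators of type $m_1\otimes m_1$, with distinct indices, that are equal to $z_1^4g$, $z_2^4g$, $-z_1^2z_2^2g$ and $-z_1^2z_2^2g$.
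One more relation (R1) sets their sum $\rho^2g$ equal to zero.
The quotient is now $Rg/\rho^2Rg$, and Step 1 gives the lemma.
\end{proof}

\begin{theorem}\label{thm_torsion}
There is a quiver $Q$ with the following properties:
\begin{enumerate}[\rm (i)]
\item For every $m\ge1$ there is $u\in\cU(Q)$ such that $u^2\in\cA(Q)$ and the class of $u$ in $\cU(Q)/\cA(Q)$ has order $m$.
\item For every field $\kk$ of positive characteristic, $\cA(Q)\otimes\kk$ has a nonzero element of square zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r$, $g$ and $V'$ from Lemma \ref{lem_present}. The groups $\ZZ[z_1]g$ and $\ZZ[z_2]g$ are blocks. Let $Q$ and $\Phi$ be given by Theorem \ref{thm_real} for
\[
V=V'+\ZZ[z_1]g+\ZZ[z_2]g,
\]
and write $\cA=\cA(Q)$. For $\psi\in R$, we have $\psi g\in V$ if and only if $\psi$ vanishes in the group \eqref{eq_model}.

(i) The ring $R/\rho^2R$ is a free $\ZZ[z_1]$-module with basis $1,\rho,z_2,z_2\rho$.
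The odd powers of $z_2$ lie in the span of the last two basis elements, and the even powers are
\[
z_2^{2n}=(z_1^2+\rho)^n\equiv z_1^{2n}+n\,z_1^{2n-2}\rho\pmod{\rho^2}.
\]
Hence, for $n\ge1$, the element $\psi_n=z_1^{2n-2}\rho$ has order exactly $n$ in \eqref{eq_model}.

Take $n=4^rm$. By Theorem \ref{thm_real}(i), the class of $\Phi(\psi_ng)$ in $\cL(Q)/\cA$ has some finite order $d$.
By Theorem \ref{thm_real}(ii), $n$ divides $4^rd$, so $m$ divides $d$.
Therefore $u=(d/m)\Phi(\psi_ng)$ has order $m$ modulo $\cA$.

We have $u\in R\,\Phi(g)$. For all $a,b\ge0$,
\[
z_1^az_2^b\,\Phi(g)^2=\Phi(z_1^ag)\,\Phi(z_2^bg)\in\cA ,
\]
and so $u^2\in\cA$. The Laurent ring of each cluster is normal and contains $u^2$, so it contains $u$. Thus $u\in\cU(Q)$.

(ii) Let $p$ be the characteristic of $\kk$, and take $u$ as in (i) with $m=p$.
The element $pu$ lies in $\cA$. It does not lie in $p\cA$, because $u\notin\cA$.
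Its square $p\cdot pu^2$ does lie in $p\cA$.
So $pu$ defines a nonzero element of square zero in $\cA/p\cA$, which is a subring of $\cA\otimes\kk$.
\end{proof}

\begin{thebibliography}{BMRS}

\bibitem[BFMS]{BFMS} A. Benito, E. Faber, H. Mourtada and B. Schober, \emph{Classification of singularities of cluster algebras of finite type: the case of trivial coefficients}, Glasg. Math. J. \textbf{65} (2023), 170--204.

\bibitem[BMRS]{BMRS} A. Benito, G. Muller, J. Rajchgot and K. E. Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory \textbf{9} (2015), 913--936.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[CL]{CL} P. Cao and F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020), 1547--1572; arXiv:1803.05281.

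\bibitem[CS]{CS} Y. Cid-Ruiz and I. Smirnov, \emph{Effective generic freeness and applications to local cohomology}, arXiv preprint (2023).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol.~I, Eur. Math. Soc., 2007, 647--684.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FT]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Quantum cluster algebras and their specializations}, J. Algebra \textbf{558} (2020), 411--422.

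\bibitem[Gr]{Gr} J. E. Grabowski, \emph{Graded cluster algebras}, J. Algebraic Combin. \textbf{42} (2015), 1111--1134.

\bibitem[HR]{HR} M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

\bibitem[Mu1]{MuLA} G. Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013), 207--247.

\bibitem[Mu2]{MuSk} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503; arXiv:1204.0020.

\bibitem[MRZ]{MRZ} G. Muller, J. Rajchgot and B. Zykoski, \emph{Lower bound cluster algebras: presentations, Cohen--Macaulayness, and normality}, Algebr. Comb. \textbf{1} (2018), 95--114.

\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. \textbf{149} (2013), 217--263.

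\bibitem[OQY]{OQY} H. Oya, F. Qin and M. Yakimov, \emph{Integral cluster structures on quantized coordinate rings}, arXiv:2512.05228.

\bibitem[Pr]{Pr} J. H. Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. \textbf{16} (1999), 45--66.

\bibitem[SZ]{SZ} P. Sherman and A. Zelevinsky, \emph{Positivity and canonical bases in rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. \textbf{4} (2004), 947--974.

\bibitem[Sp]{Sp} D. E. Speyer, \emph{An infinitely generated upper cluster algebra}, arXiv:1305.6867.

\bibitem[Va]{Va} W. V. Vasconcelos, \emph{Flatness testing and torsionfree morphisms}, J. Pure Appl. Algebra \textbf{122} (1997), 313--321.

\end{thebibliography}

\end{document}
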